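\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{observ}[thm]{Observation}
\newcommand{\cl}{\operatorname{cl}}

\title{\bf\Large Tree-connected factors with small degrees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a spanning subgraph of a graph $G$, and let $m$ and $f(v)$, $v\in V(G)$, be positive integers. Hasanvand (2022) proved that $F$ extends to a spanning subgraph $H$ having $m$ edge-disjoint spanning trees and degrees $d_H(v)\le f(v)+\max\{0,d_F(v)-m\}$, provided that every vertex set $S$ satisfies
$$\Omega_m(G\setminus S)\le \sum_{v\in S}\big(f(v)-2m\big)+m+\Omega_m(G[S]).$$
Here $\Omega_m$ is the analogue for $m$ trees of the number of components. We give a short proof of this theorem, including the version in which only some vertices are constrained. An induction that deletes one vertex at a time and a degree count replace the two edge-exchange arguments of the original proof. Apart from elementary matroid facts, we use only the theorem of Nash-Williams and Tutte.
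\end{abstract}

\section{Introduction}
All graphs below are finite and loopless, parallel edges are permitted, and $m$ is a fixed positive integer.
A {\bf factor} of a graph $G$ is a spanning subgraph.
For $S\subseteq V(G)$, we write $G[S]$ for the subgraph induced by $S$, $e_G(S)$ for its number of edges, and $G\setminus S$ for the subgraph induced by the remaining vertices.
For a partition $P$ of $V(G)$, we write $e_G(P)$ for the number of edges joining different parts.
We identify a set $A$ of edges with the factor that it forms, which gives a meaning to $A[S]$, $A\setminus S$, and the degree $d_A(v)$.
The sign $\setminus$ is reserved for deleting vertices, while $-$ and $+$ stand for deleting and adding edges.
An edge set $A$ is {\bf $m$-sparse} if $e_A(S)\le m(|S|-1)$ for every nonempty vertex set $S$.
A graph with $m$ edge-disjoint spanning trees is {\bf $m$-tree-connected}; the one-vertex graph is an example.
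The maximal $m$-tree-connected subgraphs of $G$ are its {\bf $m$-tree-connected components}.
Their vertex sets form a partition $P$ of $V(G)$ (Observation~\ref{obs:union}), and one defines
$$\Omega_m(G)=m|P|-e_G(P).$$
Thus $\Omega_1(G)$ is the number $\omega(G)$ of components, and $\Omega_m$ is zero on the graph without vertices.

In 1989 Win~\cite{Win} found a toughness condition that forces a spanning tree of bounded degree. It was extended by Ellingham and Zha (2000)~\cite{EZ}, by Ellingham, Nam, and Voss (2002)~\cite{ENV}, and then by Hasanvand in the following form.

\begin{thm}[\cite{Walks}]\label{thm:connected}
Let $F$ be a factor of a graph $G$, and let $f$ assign a positive integer to each vertex. Suppose that every $S\subseteq V(G)$ satisfies
$$\omega(G\setminus S)\le \sum_{v\in S}\big(f(v)-2\big)+1+\omega(G[S]).$$
Then $F$ lies in a connected factor $H$ with $d_H(v)\le f(v)+\max\{0,d_F(v)-1\}$ at every vertex $v$.
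\end{thm}

In 2022 Hasanvand passed from one spanning tree to $m$ of them. We state his result in its full form \cite[Theorem 4.3]{Main}; the case $X=V(G)$ is \cite[Theorem 1.3]{Main}.

\begin{thm}[\cite{Main}]\label{thm:main}
Let $F$ be a factor of a graph $G$, let $X\subseteq V(G)$, and let $f$ assign a positive integer to each vertex of $X$. Suppose that every $S\subseteq X$ satisfies
$$\Omega_m(G\setminus S)\le \sum_{v\in S}\big(f(v)-2m\big)+m+\Omega_m(G[S]).$$
Then $F$ lies in an $m$-tree-connected factor $H$ with $d_H(v)\le f(v)+\max\{0,d_F(v)-m\}$ at every $v\in X$.
\end{thm}

The proof in~\cite{Main} has two stages. The first treats a subgraph of $F$ with maximum degree at most $m$. It builds a chain of vertex sets $V_1\subseteq V_2\subseteq\cdots$, each defined through families of local modifications of an extremal factor, and analyses the chain by exchanging edges inside minimal $m$-tree-connected subgraphs. The second stage brings in the rest of $F$ by another extremal choice and another exchange argument. The chain method is also used in~\cite{Walks,Packing} and, recently, by Shan (2026)~\cite[Section 2.2]{Shan}. An argument by orientations appears in~\cite{Packing}, but it proves a weaker statement.

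In this paper, we prove Theorem~\ref{thm:main} in one stage, without the chain and without the exchange lemmas. We add to $F$ a set of edges that respects the degree bounds and has inclusion-maximal closure in the matroid of $m$-sparse sets. The new point, proved in Section~\ref{sec:structure}, is that this maximality survives the deletion of a suitable vertex, so that plain induction applies. In Section~\ref{sec:sufficient}, a count of degrees along an ordering of the vertices handles an arbitrary $F$ and finishes the proof.

Several ingredients are taken from earlier work. The facts in Section~\ref{sec:tools} are known, and we include their proofs for completeness. For $m=1$, the conclusion of Theorem~\ref{thm:structure} is essentially that of \cite[Theorem 1]{ENV} and \cite[Theorem 2.1]{Walks}, and its counterpart for general $m$ is \cite[Theorem 3.1]{Main}. The idea of combining two solutions on different components, used in our Claim, comes from these proofs. So does the plan of summing degrees over the resulting vertex set. Deleting a vertex that all optimal solutions saturate is familiar from inductive proofs of K\H{o}nig's theorem and of the Tutte--Berge formula; see \cite[Theorem 24.1]{Schrijver}.

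\section{Basic tools}\label{sec:tools}
The one theorem on graphs that we use without proof is the tree-packing theorem.

\begin{thm}[Nash-Williams~\cite{NW} and Tutte~\cite{Tutte}]\label{thm:NWT}
A nonnull graph $G$ has $m$ edge-disjoint spanning trees exactly when $e_G(P)\ge m(|P|-1)$ holds for all partitions $P$ of $V(G)$.
\end{thm}

The next observation justifies the definition of $\Omega_m$.

\begin{observ}\label{obs:union}
If two intersecting vertex sets $U$ and $W$ induce $m$-tree-connected subgraphs of $G$, then so does $U\cup W$.
\end{observ}
\begin{proof}
Take edge-disjoint spanning trees $T_1,\ldots,T_m$ of $G[U]$ and $T'_1,\ldots,T'_m$ of $G[W]$. The $m$ graphs $T_i\cup\big(T'_i-E(G[U])\big)$ on $U\cup W$ are connected and edge-disjoint.
\end{proof}

\subsection{The matroid of sparse edge sets}
Fix a graph $G$. A {\bf circuit} is a minimal edge set $C$ that is not $m$-sparse. Minimality gives $|C|=m(|V(C)|-1)+1$, where $V(C)$ denotes the set of ends of the edges of $C$. The following fact is classical; see~\cite{Edmonds}.

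\begin{lem}\label{lem:matroid}
The $m$-sparse subsets of $E(G)$ are the independent sets of a matroid.
\end{lem}
\begin{proof}
Let $C$ and $C'$ be distinct circuits with a common edge $e$. As $C\cap C'$ is $m$-sparse, it has at most $m(|V(C)\cap V(C')|-1)$ edges. Hence $|C\cup C'|\ge m(|V(C)\cup V(C')|-1)+2$, and $(C\cup C')-e$ contains a circuit. This is the circuit elimination axiom.
\end{proof}

The {\bf rank} $r(L)$ of an edge set or subgraph $L$ is the largest size of an $m$-sparse set of its edges. Its {\bf closure} is $\cl(L)=\{e\in E(G):r(L+e)=r(L)\}$. As in every matroid, $\cl$ is monotone and idempotent and preserves rank, and two nested closures are equal exactly when their ranks are equal. An edge $e$ of $L$ is a {\bf coloop} of $L$ if $r(L-e)<r(L)$, or equivalently, if it lies in no circuit within $L$. It is then a coloop of every subset of $L$ containing it, so deleting $k$ coloops lowers the rank by $k$.

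\subsection{Tree-connectivity measures in terms of rank}
Two lemmas translate between tree-connectivity and rank.

\begin{lem}\label{lem:full}
Every nonnull subgraph $K$ of $G$ satisfies $r(K)\le m(|V(K)|-1)$, with equality if and only if $K$ is $m$-tree-connected.
\end{lem}
\begin{proof}
The inequality holds by definition. A union of $m$ edge-disjoint spanning trees is $m$-sparse and attains it. Conversely, let $L$ be an $m$-sparse set of $m(|V(K)|-1)$ edges of $K$. For every partition $P$ of $V(K)$ we have $e_K(P)\ge |L|-\sum_{U\in P}m(|U|-1)=m(|P|-1)$, so Theorem~\ref{thm:NWT} applies.
\end{proof}

\begin{lem}\label{lem:rank}
Let $K$ be a subgraph of $G$, and let $P$ consist of the vertex sets of its $m$-tree-connected components. Then every factor $L$ of $K$ satisfies
\begin{equation}\label{eq:rank}
r(L)=e_L(P)+\sum_{U\in P}r(L[U]).
\end{equation}
In particular, $\Omega_m(K)=m|V(K)|-r(K)$.
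\end{lem}
\begin{proof}
A circuit $C$ has rank $|C|-1=m(|V(C)|-1)$, so the graph $(V(C),C)$ is $m$-tree-connected by Lemma~\ref{lem:full}. Thus every circuit in $K$ lies inside one part of $P$. Consequently, a subset of $L$ is $m$-sparse exactly when its restriction to each part is, which gives~\eqref{eq:rank}. For $L=K$ we obtain $r(K)=e_K(P)+m(|V(K)|-|P|)$, again by Lemma~\ref{lem:full}.
\end{proof}

\section{Structures of degree-bounded factors with maximal closure}\label{sec:structure}
Fix a factor $F$ of $G$, and write $\overline{A}=\cl(F\cup A)$ for $A\subseteq E(G)$. Let $E\subseteq E(G)-F$, and let $h$ be a nonnegative integer-valued function on $V(G)$. A set $A\subseteq E$ is {\bf admissible} for $(E,h)$ if $d_A(v)\le h(v)$ at every vertex, and it {\bf saturates} $v$ if $d_A(v)=h(v)$. An admissible set $A$ is {\bf optimal} if there is no admissible $B$ with $\overline{B}\supsetneq\overline{A}$. The following theorem is the heart of the proof.

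\begin{thm}\label{thm:structure}
If $A$ is optimal for $(E,h)$, then some set $S\subseteq V(G)$ satisfies both of the following:
\begin{enumerate}
\item $\overline{A\setminus S}=\overline{E\setminus S}$.
\item $A$ saturates every vertex of $S$.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on $|E|$, for all $h$ simultaneously. If $E\subseteq\overline{A}$, take $S=\emptyset$. Otherwise, choose an edge $e\in E-\overline{A}$, with ends $x$ and $y$. Let $\mathcal{B}$ be the family of admissible sets $B$ with $\overline{B}=\overline{A}$.

\medskip\noindent
{\bf Claim.} Some end of $e$ is saturated by all members of $\mathcal{B}$.

\medskip\noindent
{\bf Proof of Claim.}
Suppose that $B_x\in\mathcal{B}$ does not saturate $x$ and $B_y\in\mathcal{B}$ does not saturate $y$. Let $P$ be the partition of Lemma~\ref{lem:rank} for the factor $K=\overline{A}$, and let $U$ be the part containing $x$. By Lemma~\ref{lem:full}, every edge of $G[U]$ lies in $\cl(K[U])\subseteq K$. Hence $y\notin U$.

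By~\eqref{eq:rank}, a set $B\subseteq K$ has $\overline{B}=K$ exactly when $F\cup B$ contains all edges of $K$ between different parts and has the same rank as $K$ inside each part. Since $B_x$ and $B_y$ are disjoint from $F$, they therefore have the same edges between different parts. Moreover, the set
$$B=\big(B_y-B_y[U]\big)\cup B_x[U]$$
again has $\overline{B}=K$. Its degrees are those of $B_x$ on $U$ and those of $B_y$ elsewhere. So $B+e$ is admissible and $\overline{B+e}\supsetneq\overline{A}$, contrary to optimality. This proves the Claim.

\medskip
Say that all members of $\mathcal{B}$ saturate $x$. Let $D$ be the set of edges of $A$ at $x$, and put
$$E'=E\setminus\{x\},\qquad A'=A\setminus\{x\},\qquad h'=h-d_D\ge 0.$$
Then $A'$ is admissible for $(E',h')$, and we show that it is optimal. Let $B$ be admissible for $(E',h')$ with $\overline{B}\supseteq\overline{A'}$. The set $B\cup D$ is admissible for $(E,h)$ and $\overline{B\cup D}\supseteq\overline{A}$, so $B\cup D\in\mathcal{B}$ by the optimality of $A$. Removing any edge of $D$ from $B\cup D$ leaves an admissible set that does not saturate $x$, and hence is not in $\mathcal{B}$. Thus every edge of $D$ is a coloop of $F\cup B\cup D$, and
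$$r(F\cup B)=r(F\cup B\cup D)-|D|=r(F\cup A)-|D|\le r(F\cup A').$$
Therefore $\overline{B}=\overline{A'}$, as required.

Since $e\notin E'$, induction provides a set $S'$ for $A'$ and $(E',h')$. Put $S=S'\cup\{x\}$. The first property holds because $A\setminus S=A'\setminus S'$ and $E\setminus S=E'\setminus S'$. The second holds because $A\in\mathcal{B}$ saturates $x$, and $d_A(v)=h'(v)+d_D(v)=h(v)$ for $v\in S'$.
\end{proof}

\section{The sufficient condition for tree-connected factors}\label{sec:sufficient}
We now deduce Theorem~\ref{thm:main}. The term $\max\{0,d_F(v)-m\}$ in its conclusion comes from the following count, which takes the place of \cite[Lemma 4.1]{Main}.

\begin{lem}\label{lem:count}
Every factor $K$ of $G$ and every $S\subseteq V(G)$ satisfy
$$r(K)+r(K[S])\ge r(K\setminus S)+\sum_{v\in S}\min\{m,d_K(v)\}.$$
\end{lem}
\begin{proof}
An $m$-sparse graph stays $m$-sparse when a new vertex is attached by at most $m$ edges. So attaching a new vertex to any graph by $d$ edges raises the rank by at least $\min\{m,d\}$.

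Order $V(G)$ so that the vertices of $S$ come last. Let $d^-(v)$ and $d^+(v)$ count the edges of $K$ from $v$ to earlier and to later vertices, respectively. Build $K$ from $K\setminus S$ by attaching the vertices of $S$ in this order, and build $K[S]$ from the null graph by attaching them in the reverse order. This gives
$$r(K)\ge r(K\setminus S)+\sum_{v\in S}\min\{m,d^-(v)\}
\quad\text{and}\quad
r(K[S])\ge\sum_{v\in S}\min\{m,d^+(v)\}.$$
Add these inequalities and use $\min\{m,d^-(v)\}+\min\{m,d^+(v)\}\ge\min\{m,d_K(v)\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=|V(G)|$. The case $n=1$ is trivial, so let $n\ge2$. By Lemma~\ref{lem:rank}, the hypothesis says that
\begin{equation}\label{eq:hyp}
r(G\setminus S)+\sum_{v\in S}f(v)\ge m(n-1)+r(G[S])\qquad\text{for all }S\subseteq X.
\end{equation}
For $v\in X$, the choice $S=\{v\}$ gives $f(v)\ge m$, since $r(G\setminus\{v\})\le m(n-2)$. Hence the function
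$$h(v)=\begin{cases}
f(v)-\min\{m,d_F(v)\},&\text{if $v\in X$};\\
d_G(v)+1,&\text{if $v\notin X$}
\end{cases}$$
is nonnegative. Put $E=E(G)-F$. Among the sets $A$ admissible for $(E,h)$, choose one with $r(F\cup A)$ maximum and, subject to this, with $|A|$ minimum. Let $H=F\cup A$. Then $A$ is optimal, and every edge of $A$ is a coloop of $H$. Each $v\in X$ satisfies
$$d_H(v)\le d_F(v)+h(v)=f(v)+\max\{0,d_F(v)-m\},$$
so it remains to show that $H$ is $m$-tree-connected.

Take $S$ from Theorem~\ref{thm:structure}. No vertex outside $X$ can be saturated, so $S\subseteq X$. Let $a$ be the number of edges of $A$ with at least one end in $S$, and let $b$ be the number with both ends in $S$. Then $a+b=\sum_{v\in S}h(v)$. Consider the factor $K=F\cup(E\setminus S)$. It has $K\setminus S=G\setminus S$, $K[S]=F[S]$, and $d_K(v)=d_F(v)$ for $v\in S$. Deleting coloops and using the first property of $S$, we get
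$$r(H)=r\big(F\cup(A\setminus S)\big)+a=r(K)+a
\quad\text{and}\quad
r(G[S])\ge r(H[S])=r(K[S])+b.$$
By Lemma~\ref{lem:count} and~\eqref{eq:hyp}, it follows that
\begin{align*}
r(H)+r(G[S])&\ge r(K)+r(K[S])+\sum_{v\in S}h(v)\\
&\ge r(G\setminus S)+\sum_{v\in S}f(v)\ \ge\ m(n-1)+r(G[S]).
\end{align*}
Thus $r(H)\ge m(n-1)$, and $H$ is $m$-tree-connected by Lemma~\ref{lem:full}.
\end{proof}

\end{document}
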